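\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Homeo}{\mathrm{Homeo}_+(\mathbb{R})}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tW}{\mathsf{W}}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The eight classes of random dynamical systems\\ on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the joint behaviour of the forward and inverse dynamics for an arbitrary random homeomorphism of the line that preserves orientation and can move each point in both directions. For finitely supported laws Gordenko found four classes; in general there are exactly eight. We find optimal tail conditions under which only the first four occur: superexponential decay of the displacements in general, and decay $o(r^{-2})$ for symmetric laws. The latter extends the recurrence theorem of Deroin, Kleptsyn, Navas and Parwani. For finitely supported laws we also make the duality quantitative, by computing up to constants the product of the numbers of returns of the two dynamics.
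\end{abstract}

\section{Introduction}

Let $\mu$ be a Borel probability measure on the group $\Homeo$ of increasing homeomorphisms of the line. It defines a random dynamical system (RDS): one takes independent maps $g_1,g_2,\dots$ with law $\mu$ and follows the trajectories $F_n(x)$, where $F_n=g_n\circ\dots\circ g_1$. This is the \emph{forward} dynamics. The \emph{inverse} dynamics is defined by the law $\hat\mu$ of $g_1^{-1}$, and everything related to it carries a hat. Throughout the paper the system is assumed to be \emph{shiftable}:
\[
\mu\{g: g(x)>x\}>0\quad\text{and}\quad \mu\{g: g(x)<x\}>0\qquad\text{for every }x\in\bbR .
\]

Deroin, Kleptsyn, Navas and Parwani~\cite{DKNP} proved that if $\mu$ is symmetric ($\mu=\hat\mu$) and finitely supported, then all trajectories return infinitely often to a fixed compact interval, and there is a stationary Radon measure. Gordenko~\cite{G} removed the symmetry. She showed that for finitely supported $\mu$, or more generally under a compact displacement condition, the pair formed by the forward and inverse dynamics belongs to one of four classes. For infinitely supported measures she determined which of the two dynamics can tend to $+\infty$ or $-\infty$. She also gave a ``monster'' whose trajectories oscillate between the two infinities and yet leave every compact set. These results do not say whether recurrence obeys a zero--one law in general, how it is related to the inverse dynamics, or how heavy the tails of $\mu$ must be for a monster to appear.

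Other work assumes recurrence, finite support, or special structure. Brofferio, Buraczewski and Szarek~\cite{BBS} proved uniqueness of the stationary Radon measure for discrete $\mu$, assuming recurrence and proximality. Alhalimi et al.~\cite{AHPTZ} constructed stationary Radon measures for cocompact actions and finitely supported $\mu$. Kellerer~\cite{K} developed a recurrence--transience dichotomy for monotone maps of ordered spaces that are bounded below, such as a half-line. Recurrence of affine recursions with heavy tails is studied in~\cite{ABI,AI}; see~\cite{ABP} for recent results on affine recursions and further references.

\subsection{Main results}

We distinguish six mutually exclusive \emph{types} of dynamics. Each description is required to hold almost surely for every initial point $x$.
\begin{itemize}
\item[$\tE_+$:] $F_n(x)\to+\infty$.
\item[$\tE_-$:] $F_n(x)\to-\infty$.
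\item[$\tE_\pm$:] $F_n(x)$ tends to $+\infty$ or to $-\infty$, and both have positive probability.
\item[$\tO$:] $|F_n(x)|\to\infty$, and $F_n(x)$ changes sign infinitely often.
\item[$\tR$:] $F_n(x)$ visits infinitely often a compact interval that does not depend on $x$.
\item[$\tW$:] $F_n(x)$ visits infinitely often a non-random compact interval depending on $x$, but no single interval serves all $x$.
\end{itemize}
Type $\tR$ is recurrence in the sense of~\cite{DKNP,G,BBS}; one may call $\tW$ weak recurrence. Let $G(x,K)=\sum_{n\ge0}\Pb(F_n(x)\in K)$ be the Green function.

\begin{Th}\label{th:class}
Let $\mu$ be any shiftable Borel probability measure on $\Homeo$. Up to exchanging $\mu$ with $\hat\mu$ and reflecting the line, the system belongs to exactly one of the eight classes of Table~\ref{t:classes}. Each class contains a countably supported measure. For the types other than $\tR$ and $\tW$ one has $\sup_xG(x,K)<\infty$ for every compact $K$.
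\end{Th}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
Class & Forward & Inverse & Stationary Radon measures for a recurrent inverse\\
\hline
1 & $\tE_+$ & $\tE_-$ & \\
2 & $\tE_+$ & $\tR$ & unique, infinite near $-\infty$\\
3 & $\tR$ & $\tR$ & exist, infinite on every half-line\\
4 & $\tE_\pm$ & $\tR$ & unique, finite\\
\hline
5 & $\tE_+$ & $\tO$ & \\
6 & $\tO$ & $\tR$ & unique, infinite on every half-line\\
7 & $\tO$ & $\tO$ & \\
8 & $\tW$ & $\tW$ & none\\
\hline
\end{tabular}
\caption{The classification. The last column is Theorem~\ref{th:stat}.}\label{t:classes}
\end{table}

If $\mu$ is finitely supported, trajectories cannot jump over a long enough interval. Then $\tO$ and $\tW$ are impossible, and classes 1--4 are those of~\cite[Theorem~1]{G}.

Our second result concerns stationary measures. Radon measures are always assumed to be non-zero, and uniqueness is up to a constant factor.

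\begin{Th}\label{th:stat}
In classes 2, 3, 4, 6 and 8, the stationary Radon measures of the inverse dynamics are as described in Table~\ref{t:classes}.
\end{Th}

Existence for type $\tR$ is classical~\cite{Lin}. The uniqueness proof adapts an argument of~\cite{BBS}; we do not have to assume discreteness or proximality. Class~8 shows that recurrence of every point does not imply the existence of a stationary Radon measure.

The third result makes the duality quantitative. For $t\ge2$ put $\lambda=1-1/t$ and
\[
N_t(K)=\sum_{n\ge0}\lambda^n\,\Pb(F_n(0)\in K),\qquad p_t=\frac1t\,N_t\big((0,+\infty)\big).
\]
On the time scale $t$, these are the mean number of visits to $K$ and the mean fraction of time spent to the right of the initial point.

\begin{Th}\label{th:quant}
Let $K$ be a compact interval. There is a constant $C=C(\mu,K)$ such that
\[
N_t(K)\,\hat N_t(K)\le C\,t\,p_t(1-p_t)\qquad\text{for all }t\ge2 .
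\]
If $K$ contains $g(0)$ and $g^{-1}(0)$ for $\mu$-almost every $g$, then also
\[
N_t(K)\,\hat N_t(K)\ge t\,p_t(1-p_t).
\]
In particular, if $\mu$ is symmetric and finitely supported and $K$ is large enough, then $N_t(K)\asymp\sqrt t$ as $t\to\infty$.
\end{Th}

Thus the recurrence in~\cite{DKNP} always has the same rate as for the simple random walk on $\bbZ$. The theorem is an analogue, for random maps, of the relation between a Krein string and its dual in the theory of one-dimensional diffusions~\cite{KW}.

Finally, we determine how far the classification into four classes extends. To speak of tails one has to fix a scale. Call $\mu$ \emph{uniformly shiftable} if for some $\kappa>0$
\[
\mu\{g(x)\ge x+1\}\ge\kappa\quad\text{and}\quad\mu\{g(x)\le x-1\}\ge\kappa\qquad\text{for all }x,
\]
and put $\tau(r)=\sup_x\mu\{|g(x)-x|>r\}$.

\begin{Th}\label{th:tails}
Among uniformly shiftable measures the following holds.
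\begin{enumerate}
\item[(a)] If $\tau(r)=O(e^{-Ar})$ for every $A$, then the system belongs to one of the classes 1--4. For each fixed $A$ there is a system of type $\tO$ with $\tau(r)=O(e^{-Ar})$.
\item[(b)] If $\mu$ is symmetric and $\tau(r)=o(r^{-2})$, then the system belongs to class~3. There is a symmetric system of class~7 with $\tau(r)=O(r^{-2})$.
\end{enumerate}
\end{Th}

\begin{Cor}\label{cor}
Let $\Lambda\subset\Homeo$ be a finitely generated group without a global fixed point, with word length $|\cdot|$. Let $\mu$ be a symmetric probability measure on $\Lambda$ whose atoms generate $\Lambda$. If $\mu\{|g|>r\}=o(r^{-2})$, in particular if $\mu$ has a finite second moment, then the system has type $\tR$ and admits a stationary Radon measure. The condition $\mu\{|g|>r\}=O(r^{-2})$ does not imply recurrence.
\end{Cor}

\subsection{Plan of the paper}

Section~\ref{s:def} fixes the notation. Section~\ref{s:prop} develops the tools for the classification, which is obtained in Section~\ref{s:class}. Examples for the classes 5--8 are given in Section~\ref{s:monsters}. Theorems~\ref{th:stat}, \ref{th:quant} and~\ref{th:tails} are proved in Sections~\ref{s:stat}, \ref{s:quant} and~\ref{s:tails}.

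\section{Definitions and notation}\label{s:def}

The group $\Homeo$ carries the topology of uniform convergence on compact sets. The inverse of a shiftable system is shiftable. For fixed $n$ the map $\hat F_n$ has the law of $F_n^{-1}$, which gives the duality relation (a case of Siegmund's~\cite{S})
\begin{equation}\label{eq:dual}
\Pb(F_n(x)>y)=\Pb(\hat F_n(y)<x).
\end{equation}
We write $P\varphi(x)=\Ex\,\varphi(g_1(x))$ and $\nu P=\int g_*\nu\,d\mu(g)$. A measure $\nu$ is \emph{stationary} if $\nu P=\nu$, and \emph{excessive} if $\nu P\le\nu$.

Let $\Gamma$ be the semigroup generated by the support of $\mu$ and the identity. For $\gamma\in\Gamma$ there is $k$ such that $F_k$ lies in any given neighbourhood of $\gamma$ with positive probability. Each orbit $\Gamma x$ is unbounded in both directions: a finite supremum, for instance, could not be moved to the right by any element of the support. Hence an element of $\Gamma$ can move a given compact set arbitrarily far in either direction.

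\begin{definition}
An RDS is called
\begin{itemize}
\item \emph{oscillating} if for every $x$, almost surely, $\limsup F_n(x)=+\infty$ and $\liminf F_n(x)=-\infty$;
\item \emph{divergent} if $G(x,K)=\infty$ for some $x$ and some compact $K$;
\item \emph{cocompact} if some bounded open interval $V$ meets every orbit $\Gamma x$;
\item \emph{exceptional} if it is divergent and not cocompact.
\end{itemize}
\end{definition}

Type $\tR$ implies cocompactness. In a cocompact system, a finite covering argument gives, for each compact $C$, numbers $k$ and $\delta>0$ such that
\begin{equation}\label{eq:access}
\Pb(F_j(x)\in V\text{ for some }0\le j\le k)\ge\delta\qquad\text{for all }x\in C.
\end{equation}

Let $\mathcal F_n$ be the $\sigma$-algebra generated by $g_1,\dots,g_n$. The next statement is L\'evy's conditional Borel--Cantelli lemma, applied along each residue class modulo $k$.

\begin{Lem}\label{l:BC}
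Let $k\ge1$, $\delta>0$, $A_n\in\mathcal F_n$ and $B_n\in\mathcal F_{n+k}$. Suppose that $\Pb(B_n\mid\mathcal F_n)\ge\delta$ on $A_n$. Then, almost surely, if $A_n$ occurs infinitely often, so does $A_n\cap B_n$.
\end{Lem}

\section{Escape probabilities and excessive measures}\label{s:prop}

The first proposition is essentially~\cite[Theorem~3]{G}. We include a proof that is valid for every Borel measure $\mu$.

\begin{pro}\label{p:coarse}
An RDS is either oscillating or has one of the types $\tE_+$, $\tE_-$, $\tE_\pm$. If it has type $\tE_+$, the inverse is oscillating or has type $\tE_-$. If it has type $\tE_\pm$, the inverse has type $\tR$ and admits a stationary probability measure.
\end{pro}

\begin{proof}
By Lemma~\ref{l:BC}, for any $a<b$, a trajectory that exceeds $a$ infinitely often almost surely exceeds $b$ infinitely often. So its upper limit is $+\infty$ or $-\infty$, and the same holds for its lower limit.

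Put $\phi_\pm(x)=\Pb(F_n(x)\to\pm\infty)$. If both functions vanish identically, the system is oscillating. The function $\phi_+$ is non-decreasing and $P\phi_+=\phi_+$. Hence, if it is positive somewhere, it is positive everywhere. In that case $\phi_+(F_n(x))\to0$ forces $F_n(x)\to-\infty$. By L\'evy's zero--one law, $\phi_+(F_n(x))$ tends to the indicator of the event $F_n(x)\to+\infty$. Therefore $\phi_++\phi_-\equiv1$. The same argument applies to $\phi_-$, and the first assertion follows.

For type $\tE_+$, relation~\eqref{eq:dual} shows that $\hat F_n(y)\to-\infty$ in probability, so $\hat\phi_+\equiv0$.

For type $\tE_\pm$, both limits $0$ and $1$ of $\phi_+(F_n(x))$ occur, so $\inf\phi_+=0$ and $\sup\phi_+=1$. By~\eqref{eq:dual}, $\Pb(\hat F_n(y)<x)\to\phi_+(x)$ for all $x,y$. Thus the law of $\hat F_n(y)$ converges weakly to a probability measure independent of $y$. This measure is stationary, since $\hat P$ preserves bounded continuous functions. Take a compact interval whose interior has measure at least $1/2$. From any initial point it is visited infinitely often with probability at least $1/2$, hence with probability one by L\'evy's zero--one law.
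\end{proof}

The next two lemmas treat complementary cases.

\begin{Lem}\label{l:exc}
A non-exceptional RDS has an excessive Radon measure.
\end{Lem}

\begin{proof}
If the system is not divergent, take $G(0,\cdot)$. Otherwise it is cocompact. For $1/2\le\lambda<1$ put $m_\lambda=\sum_n\lambda^n\delta_0P^n$, so that $m_\lambda P\le\lambda^{-1}m_\lambda$. By~\eqref{eq:access},
\[
\delta\,m_\lambda(C)\le\sum_{j=0}^k m_\lambda P^j(V)\le2^{k+1}m_\lambda(V).
\]
Hence the measures $\nu_\lambda=m_\lambda/m_\lambda(V)$ are uniformly bounded on each compact set. Along a sequence $\lambda\to1$ they converge vaguely to a measure $\nu$ with $\nu(\overline V)\ge1$. If $\varphi\ge0$ is continuous with compact support, then $P\varphi\ge0$ is continuous, and so $\nu(P\varphi)\le\liminf\nu_\lambda(P\varphi)\le\nu(\varphi)$.
\end{proof}

Suppose that the system is not cocompact. For every bounded open interval $V$, the set $M_V=\{x:\Gamma x\cap V=\emptyset\}$ is then non-empty. It is closed and is mapped into itself by $\Gamma$, so it is unbounded in both directions. Let $U=U(V)$ be the component of $\bbR\setminus M_V$ that contains $V$. It is a bounded interval. For $\gamma\in\Gamma$ the endpoints of $\gamma(U)$ lie in $M_V$, hence outside $U$. Therefore
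\begin{equation}\label{eq:gap}
\gamma\in\Gamma,\quad\gamma(U)\cap U\ne\emptyset\quad\Longrightarrow\quad\gamma(U)\supset U.
\end{equation}

\begin{Lem}\label{l:gap}
If an RDS is exceptional, then every bounded set lies in a bounded interval $U$ such that, almost surely, $\hat F_n(U)\subset U$ for infinitely many $n$.
\end{Lem}

\begin{proof}
Let $G(x,K)=\infty$. Take $V$ containing $x$, $K$ and the given set, and let $U=U(V)$. For $\gamma\in\Gamma$ the map $\gamma^{-1}$ sends $\bbR\setminus M_V$ into itself, and thus sends each component of this set into a component. So the inverse dynamics induces a Markov chain on the countable set of components. By~\eqref{eq:gap}, $F_n(x)\in K$ implies $F_n^{-1}(U)\subset U$. Hence $\sum_n\Pb(\hat F_n(U)\subset U)=\infty$, and $U$ is a recurrent state of this chain.
\end{proof}

As in~\cite[Lemma~6.6]{DKNP}, a measure for one dynamics controls distances for the other.

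\begin{Lem}\label{l:mart}
Let $\hat\nu$ be an excessive Radon measure for the inverse dynamics. If $I$ is an interval with $\hat\nu(I)<\infty$, then $\hat\nu(F_n(I))$ is a non-negative supermartingale, and so has a finite limit almost surely. If the forward dynamics is oscillating, then $\hat\nu$ is infinite on every half-line.
\end{Lem}

\begin{proof}
Excessivity means that $\Ex\,\hat\nu(g_1(A))\le\hat\nu(A)$ for all Borel sets $A$, which gives the first assertion. If a half-line $I$ had finite measure, oscillation would give $\liminf\hat\nu(F_n(I))=0$ and $\limsup\hat\nu(F_n(I))=\hat\nu(\bbR)>0$.
\end{proof}

When $\hat\nu$ is infinite on every half-line, it has the following property.
\begin{itemize}
\item[$(*)$] For every $L<\infty$, all intervals of measure at most $L$ that meet a given compact set lie in one compact set.
\end{itemize}

The next proposition is the main step of the classification.

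\begin{pro}\label{p:key}
Suppose that the forward dynamics is not cocompact, and that for some $x$ and some compact $K$ the event $B=\{F_n(x)\in K\text{ infinitely often}\}$ has positive probability. Then the inverse dynamics has no excessive Radon measure.
\end{pro}

\begin{proof}
Suppose that $\hat\nu$ is such a measure. By Proposition~\ref{p:coarse} the forward dynamics is oscillating, so $(*)$ holds. Call an interval $U=U(V)$ \emph{large} if $V\supset K\cup\{x\}$. By~\eqref{eq:gap}, a large $U$ satisfies $F_n(U)\supset U$ whenever $F_n(x)\in K$.

\emph{Step 1: $\sup_{\gamma\in\Gamma}\hat\nu(\gamma(U))<\infty$ for every large $U$.}
As $U$ is open, the function $g\mapsto\hat\nu(g(U))$ is lower semicontinuous. If the supremum were infinite, then for each $L$ we would have $\Pb(\hat\nu(F_k(U))>L)>0$ for some $k$. By Lemma~\ref{l:BC}, the sequence $\hat\nu(F_n(U))$ would then be almost surely unbounded on $B$. This contradicts Lemma~\ref{l:mart}.

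\emph{Step 2: $\inf_{\gamma\in\Gamma}\hat\nu(\gamma(C))>0$ for some compact interval $C$.}
Fix a large $U$ with $\delta=\hat\nu(U)>0$. Almost surely on $B$, the limit of $\hat\nu(F_n(U))$ is finite and at least $\delta$. By $(*)$ there is a non-random compact interval $C$ such that, with positive probability, this limit is at least $\delta$ and $F_n(U)\subset C$ infinitely often. The function $g\mapsto\hat\nu(g(C))$ is upper semicontinuous. If $\hat\nu(\gamma(C))<\delta/2$ for some $\gamma\in\Gamma$, Lemma~\ref{l:BC} would give $\hat\nu(F_n(U))<\delta/2$ infinitely often on this event, a contradiction.

\emph{Step 3.} Choose $\gamma\in\Gamma$ such that $\gamma(C)$ lies strictly to the right of $C$. The intervals $\gamma^j(C)$ are then pairwise disjoint. Take a large $U'\supset C\cup\gamma(C)$. By~\eqref{eq:gap}, $\gamma(U')\supset U'$. Hence $\gamma^k(U')$ contains $C,\gamma(C),\dots,\gamma^k(C)$. By Step~2 its measure tends to infinity, contrary to Step~1.
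\end{proof}

\section{Proof of Theorem~\ref{th:class}}\label{s:class}

\begin{Lem}\label{l:01}
Suppose that the inverse dynamics is not exceptional. Then either $\liminf|F_n(x)|<\infty$ almost surely for every $x$, or $\sup_xG(x,K)<\infty$ for every compact interval $K$.
\end{Lem}

\begin{proof}
Suppose that, with probability $\delta>0$, we have $F_n(K)\cap K=\emptyset$ for all $n\ge N$. Then each visit to $K$ is followed by fewer than $N$ further visits with conditional probability at least $\delta$. By the strong Markov property, $G(x,K)\le N/\delta$ for all $x$. This applies to every $K$ for the types $\tE_+$, $\tE_-$ and $\tE_\pm$.

Now let the system be oscillating, and take an excessive measure $\hat\nu$ from Lemma~\ref{l:exc}. By Lemma~\ref{l:mart}, almost surely $\sup_n\hat\nu(F_n([-j,j]))<\infty$ for all $j$. By $(*)$, almost surely one of two things happens: $|F_n|\to\infty$ uniformly on compact sets, or $\liminf|F_n(x)|<\infty$ for all $x$. The first event is not affected by changing finitely many of the $g_i$, so its probability is $0$ or $1$. If it is $1$, the previous paragraph applies.
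\end{proof}

Suppose that the forward dynamics is exceptional and the inverse is not. The forward dynamics is divergent, so the first alternative of Lemma~\ref{l:01} holds. By Proposition~\ref{p:key} the inverse dynamics has no excessive Radon measure, contrary to Lemma~\ref{l:exc}. Hence either both dynamics are exceptional or neither is.

If both are, Lemma~\ref{l:gap} shows that, for each of them, every point returns infinitely often to a non-random compact interval. As they are not cocompact, both have type $\tW$. This is class~8.

Suppose that neither is exceptional, and consider either one. If it is divergent, then it is cocompact and the first alternative of Lemma~\ref{l:01} holds. By~\eqref{eq:access} and Lemma~\ref{l:BC}, each trajectory almost surely visits $V$ infinitely often, so the type is $\tR$. If it is not divergent, then $|F_n(x)|\to\infty$ almost surely. The second alternative of Lemma~\ref{l:01} then holds, and by Proposition~\ref{p:coarse} the type is $\tE_+$, $\tE_-$, $\tE_\pm$ or $\tO$.

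We now list the pairs using Proposition~\ref{p:coarse}. If one of the two types is $\tE_\pm$, we are in class~4. If one is $\tE_+$ or $\tE_-$, we are in class 1, 2 or 5. Otherwise both belong to $\{\tR,\tO\}$, and we are in class 3, 6 or 7. It remains to show that every class occurs, which we do next.

\section{More monsters}\label{s:monsters}

Finitely supported examples of classes 1--4 are given in~\cite[Section~4]{G}. Class~7 contains every transient symmetric random walk by integer translations; see also~\cite[Section~5]{G} and Section~\ref{ss:sharp} below.

\paragraph{Class 5.} For $j\ge1$ let $u_j$ be a homeomorphism that is the identity outside $(-4j-3,4j+1)$ and satisfies $u_j(x)\ge x$ and $u_j(-4j-2)=4j$. Put $d_j(x)=-u_j(-x)$. Give the $k$-th map of the list $u_1,d_1,u_2,d_2,\dots$ a probability proportional to $2^{-k^2}$. The probability that a later map of the list is applied before the $k$-th one is summable in $k$. So almost surely, for all large $k$, the $k$-th map appears before all later ones.

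Let $n_j$ be the first time when $u_j$ is applied. Fix an initial point and let $j$ be large. The maps of index less than $j$ are the identity outside $L_j=(-4j+1,4j-1)$, so the trajectory stays in $L_j$ before time $n_j$. The interval $(-4j-1,4j+1)$ is sent by $u_j$ into $(4j,4j+1)$, and by $d_j$ into $(-4j-1,-4j)$. Hence for $n_j\le n<n_{j+1}$ the trajectory stays in the union of these two unit intervals, and it visits both. The type is $\tO$.

On the other hand, $u_j^{-1}$ sends $L_j$ into $(-\infty,-4j-2)$. This half-line is mapped into itself by the inverses of all maps of index at most $j$. So the inverse dynamics has type $\tE_-$. Up to the two symmetries, this is class~5.

\paragraph{Class 6.} We use an affine recursion of the kind studied in~\cite{ABI}. Let $g_k(x)=x/2+B_k$, where $B_k=\pm2^{\xi_k}$ with an independent fair sign, and $\xi_k\ge0$ is an integer with $\Pb(\xi_k>r)=\frac1{4(r+1)}$ for $r=0,1,\dots$. Put $Z_n=\sum_{k=0}^{n-1}2^{-k}B_{k+1}$. Then $F_n(0)$ has the law of $Z_n$, and the inverse dynamics is realized by $\hat F_n(y)=2^n(y-Z_n)$.

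Since $\Pb(\xi_{k+1}>k/2)\le\frac1{k+2}$, we have
\[
\Pb(|Z_n|\le4)\ge\Pb(\xi_{k+1}\le k/2\text{ for all }k<n)\ge\frac1{n+1}.
\]
So the forward type is $\tR$ or $\tW$. For compact $K$ we have $\int\hat G(y,K)\,dy=\sum_n2^{-n}|K|<\infty$, so the inverse type is neither $\tR$ nor $\tW$. Hence the forward type is $\tR$. Finally, $\xi_{k+1}>2k$ infinitely often, so $Z_n$ is almost surely unbounded. By symmetry and Kolmogorov's zero--one law, it is unbounded in both directions. Thus the inverse type is $\tO$.

\paragraph{Class 8.} Put $I_k=(-k,k)$. For $k\ge1$ let $s_k$ be the identity outside $I_{k+1}$, with $s_k(x)>x$ on $I_{k+1}$ and $s_k(-k)=k$. The intervals $s_k^j(I_k)$, $j\in\bbZ$, are pairwise disjoint, and for $j\ne0$ they are fixed pointwise by the group $\Lambda_{k-1}=\langle s_1,\dots,s_{k-1}\rangle$. Hence
\begin{equation}\label{eq:comb}
\Lambda_kx=\bigsqcup_{j\in\bbZ}s_k^j(\Lambda_{k-1}x),\qquad \Lambda_kx\cap I_k=\Lambda_{k-1}x\qquad(x\in I_k).
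\end{equation}
Let $\mu$ be proportional to $\sum_kw_k(\delta_{s_k}+\delta_{s_k^{-1}})$, with weights $w_k>0$ to be chosen. For an integer $m\ge1$, the orbit $\Lambda_mm=\{s_m^j(m):j\in\bbZ\}$ avoids $I_m$. By~\eqref{eq:comb}, so does $\Lambda_km$ for all $k>m$. Thus the system is not cocompact.

Let $\mu_k$ be $\mu$ conditioned on $\{s_1^{\pm1},\dots,s_k^{\pm1}\}$. By~\eqref{eq:comb}, the $\mu_k$-trajectory of $0$ is a $\mu_{k-1}$-trajectory interrupted by excursions of a lazy simple random walk on copies of $\bbZ$. By induction it returns to $0$ infinitely often, whatever the weights are.

Start with $w_1=1$. Given $w_1,\dots,w_k$, choose $n_k$ so that the $\mu_k$-trajectory makes on average at least $k$ returns to $0$ by time $n_k$. Put $w_{k+1}=\min(w_k/2,1/(4n_k))$. With probability at least $1/2$, the first $n_k$ maps chosen according to $\mu$ have index at most $k$. Hence $G(0,\{0\})\ge k/2$ for every $k$. The system is exceptional, so it belongs to class~8.

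This completes the proof of Theorem~\ref{th:class}.\qed

\section{Proof of Theorem~\ref{th:stat}}\label{s:stat}

\paragraph{Existence.} Let a system have type $\tR$, with recurrence interval $K$. Take an excessive Radon measure $\nu$ from Lemma~\ref{l:exc} and put $\eta=\nu-\nu P\ge0$. A telescoping sum gives $\int G(x,K)\,d\eta(x)\le\nu(K)<\infty$. As $G(\cdot,K)\equiv\infty$, we get $\eta=0$. In class~8 there is no stationary Radon measure, by Proposition~\ref{p:key}.

\paragraph{Uniqueness.} After exchanging the two dynamics, we have a system of type $\tR$ whose inverse is not divergent. Let $\nu$ be a stationary Radon measure, $K$ any recurrence interval, and $J\subset K$ an interval. Every point reaches $K$, so $\nu(K)>0$.

Let $Q$ be the transition kernel of the chain of successive visits to $K$. Iterating the identity $\nu=(\nu|_K)P+(\nu|_{\bbR\setminus K})P$ in its last term gives $\nu|_K\ge(\nu|_K)Q$. The two sides have the same finite mass, so they are equal. By Birkhoff's theorem, for $\nu$-almost every $x\in K$ the limit
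\[
\vartheta(x)=\lim_{N\to\infty}\frac{\#\{n<N:F_n(x)\in J\}}{\#\{n<N:F_n(x)\in K\}}
\]
exists almost surely, and $\int_K\Ex\,\vartheta(x)\,d\nu(x)=\nu(J)$.

If $a$ is an endpoint of $J$ or of $K$, then $\sum_n\Pb(a\in F_n(K))=\hat G(a,K)<\infty$. So almost surely, for large $n$, the interval $F_n(K)$ contains none of these endpoints. For such $n$, the conditions $F_n(x)\in J$ and $F_n(x)\in K$ do not depend on $x\in K$. As the denominators tend to infinity, $\vartheta(x)=\vartheta(\min K)$ almost surely. Thus $\nu(J)/\nu(K)=\Ex\,\vartheta(\min K)$ does not depend on $\nu$. Since $K$ can be arbitrarily large, uniqueness follows. (Compare~\cite[Proposition~3.1]{BBS}.)

\paragraph{Mass.} Class~4 is covered by Proposition~\ref{p:coarse}, and classes 3 and 6 by Lemma~\ref{l:mart}. In class~2, suppose that $\hat\nu$ is finite near $-\infty$. The supermartingale $\hat\nu((-\infty,F_n(x)))$ tends to $\hat\nu(\bbR)$. By Fatou's lemma, $\hat\nu(\bbR)\le\hat\nu((-\infty,x))$ for all $x$, which forces $\hat\nu=0$.\qed

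\section{Proof of Theorem~\ref{th:quant}}\label{s:quant}

Consider the probability measures $\sigma=N_t/t$ and $\hat\sigma=\hat N_t/t$, and write $p=p_t$. Let $X$ and $Y$ have laws $\sigma$ and $\hat\sigma$, and be independent of each other and of the maps. Put
\[
\Phi_k=\Pb\big(X\le0\le Y<F_k(X)\big)+\Pb\big(F_k(X)\le Y<0<X\big).
\]
This is a version, for two different measures, of the area of a curvilinear triangle used in~\cite{DKNP} to bound displacements; see also~\cite[Section~4.4]{DNR}.

\begin{pro}\label{p:identity}
For all $k\ge1$ we have $\lambda^k\Phi_k\le(1-\lambda^k)\,p(1-p)$, with equality for $k=1$.
\end{pro}

\begin{proof}
Let $\theta$ be the indicator of $(0,+\infty)$ and put $h(x)=\hat\sigma((-\infty,x))$. By~\eqref{eq:dual}, $h=(1-\lambda)\sum_n\lambda^nP^n\theta$, and $h(0)=p=\int\theta\,d\sigma$. Integrating over $Y$ first, we get
\begin{align*}
\Phi_k&=\Ex\big[\big(\theta(F_k(X))-\theta(X)\big)\big(h(F_k(X))-p\big)\big]\\
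&=\int\theta\,(h-p)\,d(\sigma P^k)-\int\theta\,(P^kh-p)\,d\sigma .
\end{align*}
The series defining $\sigma$ and $h$ give
\[
\lambda^k\sigma P^k\le\sigma,\qquad\lambda^kP^kh\ge h-(1-\lambda^k).
\]
For $k=1$ both are equalities on $(0,+\infty)$. Since $\theta\,(h-p)\ge0$, it follows that
\[
\lambda^k\Phi_k\le\int\theta\,\big[(h-p)-\big(h-(1-\lambda^k)-\lambda^kp\big)\big]\,d\sigma=(1-\lambda^k)(1-p)\,p,
\]
with equality for $k=1$.
\end{proof}

The two events defining $\Phi_1$ are disjoint. On each of them $X$ lies between $g_1^{-1}(0)$ and $0$, and $Y$ lies between $0$ and $g_1(0)$. Under the hypothesis of the lower bound we therefore have
\[
\sigma(K)\hat\sigma(K)\ge\Phi_1=\frac{p(1-p)}{t-1},
\]
which proves that bound.

For the upper bound, shiftability provides $j$ and $a>0$ such that $\Pb(F_j(K)\subset[-a,0])>0$. As $\sigma\ge2^{-j}\sigma P^j$, we get $\sigma([-a,0])\ge c\,\sigma(K)$ with $c>0$ independent of $t$. After increasing $a$ and decreasing $c$, we have in the same way $\hat\sigma([0,a])\ge c\,\hat\sigma(K)$. Choose $k$ with $\delta=\Pb(F_k(-a)>a)>0$. Then
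\[
\delta c^2\,\sigma(K)\hat\sigma(K)\le\Phi_k\le2^k\,\frac kt\,p(1-p),
\]
as required.

If $\mu$ is symmetric, then $N_t=\hat N_t$, and~\eqref{eq:dual} gives $2p_t=1-\sigma(\{0\})$. By the upper bound, $\sigma(\{0\})=O(t^{-1/2})$. Hence $p_t\to1/2$, and the last assertion follows.\qed

\section{Proof of Theorem~\ref{th:tails}}\label{s:tails}

Let $\mu$ be uniformly shiftable with $\tau(r)\to0$. Take $r_0\ge1$ with $\tau(r_0)\le\kappa/2$ and put $K=[-r_0,r_0]$. With probability at least $\kappa/2$, a point outside $K$ moves towards $0$ by a distance between $1$ and $r_0$. So for every integer $r\ge1$,
\begin{equation}\label{eq:reach}
\Pb(F_j(x)\in K\text{ for some }0\le j\le r)\ge(\kappa/2)^r\qquad(|x|\le r).
\end{equation}
In particular, the system is cocompact. By Section~\ref{s:class}, it does not have type $\tW$.

\subsection{The general case}

\paragraph{Sufficiency.} The inverse system is uniformly shiftable with the same $\kappa$, and $\hat\tau\le2\tau$; for instance, $g^{-1}(x)>x+r$ means that $g(x+r)<x$. So it is enough to exclude type $\tO$ for the forward dynamics.

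For that type, $m=G(0,\cdot)$ is an excessive Radon measure, and~\eqref{eq:reach} gives $m([-r,r])\le(r+1)(2/\kappa)^rm(K)$. The expected number of $n$ with $F_n(0)F_{n+1}(0)<0$ is then at most
\[
\int\tau(|x|)\,dm(x)\le\sum_{r\ge1}\tau(r-1)\,m([-r,r])<\infty .
\]
This contradicts the definition of type $\tO$.

\paragraph{Sharpness.} We may assume that $A\ge1$. For $j\ge1$ put $c_j=2(-4)^j$ and $T_j=[c_j-4^j,c_j+4^j]$. These intervals are disjoint. Define a homeomorphism $f$ as follows. On $T_j$ it halves the distance to $c_j$ if this distance is at most $2$, and reduces it by $1$ otherwise. Between the intervals $T_j$ it is affine. Thus $|f(x)-x|\le1$ everywhere. Let $h_j$ be a homeomorphism that is the identity outside $(-4^{j+1},4^{j+1})$ and sends $[-3\cdot4^j,3\cdot4^j]$ into $[c_j-1,c_j+1]$.

Put $b=e^{40A}$. Apply $h_j$ with probability $q_j=\exp(-8A\cdot4^j)$, each of the maps $x\mapsto x\pm1$ with probability $\kappa=1/(8b)$, and $f$ with the remaining probability. The system is uniformly shiftable. Since $h_j$ moves points by at most $8\cdot4^j$, we have $\tau(r)=O(e^{-Ar})$.

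Start within distance $1$ of $c_j$, and let $\zeta$ be the first time when some $h_i$ with $i>j$ is applied. Then $\Ex\,\zeta\le1/q_{j+1}$. For $v(x)=b^{|x-c_j|}$ and $x\in T_j$ we have
\[
v(f(x))\le\frac{v(x)}b+b,\quad v(x\pm1)\le b\,v(x),\quad v(h_j(x))\le b,\quad v(h_i(x))=v(x)\ \ (i<j).
\]
As $1/b+2\kappa b+\sum_iq_i\le1$, this gives $\Ex[v(g_1(x));\,\zeta>1]\le v(x)+b$ on $T_j$. By optional stopping, the probability of leaving $T_j$ before time $\zeta$ is at most
\[
b^{-4^j}(b+b\,\Ex\,\zeta)\le2b\,q_j .
\]
The probability that $g_\zeta\ne h_{j+1}$ is at most $\sum_{i>j+1}q_i/q_{j+1}$. If neither event occurs, then at time $\zeta$ the trajectory is within distance $1$ of $c_{j+1}$.

Both bounds are summable in $j$. So for large $j$, with positive probability, the trajectory of $c_j$ runs through $T_j,T_{j+1},\dots$ in succession and never leaves their union. Of the six types, only $\tO$ allows this. Part~(a) is proved.

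\subsection{The symmetric case: recurrence}

Let $\rho$ be Lebesgue measure on $[0,1]$. For $t\ge2$ put $\lambda=1-1/t$, $\eps=1/(t-1)$ and
\[
\sigma=(1-\lambda)\sum_{n\ge0}\lambda^n\rho P^n .
\]
This is a probability measure without atoms. We will show that it gives mass much larger than $1/t$ to a fixed compact interval.

Let $u$ and $u_0$ be the distribution functions of $\sigma$ and $\rho$. By symmetry, the distribution function of $\sigma P$ is $Pu$, whence $Pu-u=\eps(u-u_0)$. If $\xi,\xi'$ have law $\rho$ and are independent of each other and of the maps, symmetry gives $\Pb(F_n(\xi)<\xi')=\Pb(\xi'<F_n(\xi))=1/2$. Hence $\int u\,d\rho=1/2$, and
\begin{equation}\label{eq:half}
u(0)\ge\tfrac12-\sigma([0,1]).
\end{equation}

For a homeomorphism $g$ put
\[
\Psi_g(c)=(\sigma\otimes\sigma)\{(x,y):\ x<c<y<g(x)\ \text{ or }\ g(x)<y<c<x\}.
\]
We use the area identity of~\cite{DKNP} in the form
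\begin{equation}\label{eq:area}
\Psi_g(c)=\int_{-\infty}^c(u\circ g+u\circ g^{-1}-2u)\,d\sigma .
\end{equation}
To check it, note that the first two terms give the measures of the sets $\{x<c,\ y<g(x)\}$ and $\{y<c,\ g(x)<y\}$. Up to a null set, these two sets partition the quadrant $\{x<c,\ y<c\}$, which has measure $u(c)^2=\int_{-\infty}^c2u\,d\sigma$. Their parts outside this quadrant make up $\Psi_g(c)$.

Averaging over $g$ gives $\Psi(c):=\Ex\,\Psi_g(c)=2\eps\int_{-\infty}^c(u-u_0)\,d\sigma$. The integrand is non-negative on $(-\infty,0]$ and non-positive on $[1,+\infty)$. Also $\sigma([0,1])\ge1/t\ge\eps/2$. Therefore
\begin{equation}\label{eq:flat}
\Psi(0)=\eps\,u(0)^2,\qquad\Psi(c)-\Psi(0)\le2\eps\,\sigma([0,1])\le4\,\sigma([0,1])^2\quad\text{for all }c.
\end{equation}

The tail condition enters through the following estimate of Harnack type.

\begin{Lem}\label{l:harnack}
There are $r_1\ge1$ and $C_1$, independent of $t$, such that
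\[
\sigma([-r,r])\le C_1\,r^{5/4}\,\sigma([-r_1,r_1])\qquad\text{for all }r\ge1 .
\]
\end{Lem}

\begin{proof}
Let $0<\delta\le\kappa/12$ be a constant to be fixed below. Choose $r_1\ge1$ with $\tau(s)\le\delta s^{-2}$ for $s\ge r_1$. Put $a=\sigma([-r_1,r_1])$ and
\[
M=\sup\big\{r^{-1/4}\sigma(J):\ r\ge1,\ J\subset[-r,r]\text{ an interval of length at most }1\big\}.
\]
Then $M\le1$, and $\sigma([-r,r])\le3Mr^{5/4}$ for $r\ge1$. It suffices to bound $M$ by a multiple of $a$. Below, $C$ denotes absolute constants.

Fix $r\ge r_1$ and an interval $J$ as above. Let $c\in J$ divide $J$ into two parts of equal $\sigma$-measure. Let $D=D(g)$ be the largest of the six numbers $|g^{\pm1}(x)-x|$ with $x\in\{-r,0,r\}$. For $s\ge r_1$ we have $\Pb(D>s)\le6\delta s^{-2}$. Summing over dyadic ranges of $D$ gives
\begin{equation}\label{eq:moments}
\Ex[D^{5/2};\,r_1<D\le r]\le C\delta r^{1/2},\qquad\Ex[D^{5/4};\,D>r]\le C\delta r^{-3/4}.
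\end{equation}
With probability at least $\kappa-6\delta\ge\kappa/2$, we have both $D\le r$ and $g(\inf J)\ge\sup J$. The latter inequality implies $\Psi_g(c)\ge\sigma(J)^2/4$. Hence
\begin{align*}
\frac\kappa8\,\sigma(J)^2&\le\Ex[\Psi_g(c);\,D\le r]\\
&=\big(\Psi(c)-\Psi(0)\big)+\Ex[\Psi_g(0);\,D\le r]+\Ex[\Psi_g(0)-\Psi_g(c);\,D>r].
\end{align*}

By~\eqref{eq:flat}, the first term is at most $4a^2$. Since $\Psi_g(0)\le\sigma([-D,D])^2$, by~\eqref{eq:moments} the second term is at most $a^2+C\delta M^2r^{1/2}$. If $D>r$, then $g$ and $g^{-1}$ send $[-r,r]$ into $[-2D,2D]$, and~\eqref{eq:area} gives
\[
|\Psi_g(0)-\Psi_g(c)|\le2\,\sigma([-r,r])\,\sigma([-2D,2D])\le CM^2r^{5/4}D^{5/4}.
\]
So by~\eqref{eq:moments} the third term is at most $C\delta M^2r^{1/2}$. Altogether,
\[
r^{-1/2}\sigma(J)^2\le\frac8\kappa\,(5a^2+C\delta M^2).
\]
This also holds for $1\le r<r_1$, because then $\sigma(J)\le a$. Take the supremum over $r$ and $J$, and fix $\delta$ so small that $8C\delta/\kappa\le1/2$. As $M$ is finite, we obtain $M^2\le80a^2/\kappa$.
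\end{proof}

Keep the notation $a=\sigma([-r_1,r_1])$, and put $D_0=\max(1,|g(0)|,|g^{-1}(0)|)$. The tail condition implies $\Ex\,D_0^{15/8}<\infty$. Since $\sigma$ is a probability measure, \eqref{eq:flat} and Lemma~\ref{l:harnack} give
\[
\frac{u(0)^2}t\le\Psi(0)\le\Ex\,\sigma([-D_0,D_0])^{3/2}\le(C_1a)^{3/2}\,\Ex\,D_0^{15/8}.
\]
By~\eqref{eq:half}, either $a\ge1/4$ or $u(0)\ge1/4$. In both cases $a\ge c_0t^{-2/3}$, with $c_0>0$ independent of $t$. Therefore
\[
\int_0^1G(x,[-r_1,r_1])\,dx\ge ta\ge c_0t^{1/3}\qquad\text{for all }t\ge2 .
\]
So the Green function is unbounded, and by Theorem~\ref{th:class} the type is $\tR$ or $\tW$. Type $\tW$ has been excluded. This proves the first half of~(b).

\subsection{Finitely generated groups and sharpness}\label{ss:sharp}

In the setting of Corollary~\ref{cor}, choose a finite symmetric generating set $S$ consisting of atoms of $\mu$. The tail conditions do not depend on the generating set, so we measure word length with $S$. The map $s_+(x)=\max_{s\in S}s(x)$ is an increasing homeomorphism with $s_+(x)>x$ everywhere, and its inverse is $\min_{s\in S}s$. After a change of coordinate, $s_+(x)=x+1$. In this coordinate $\mu$ is uniformly shiftable and $|g(x)-x|\le|g|$ for all $g\in\Lambda$, so $\tau(r)\le\mu\{|g|>r\}$. The positive part of the corollary follows.

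The same remark reduces the sharpness assertions of Corollary~\ref{cor} and Theorem~\ref{th:tails}(b) to the following example. Transience of critical affine recursions with heavy tails is studied in general in~\cite{AI}; we give a direct argument for the case that we need.

\begin{pro}
The group generated by $x\mapsto2x$ and $x\mapsto x+1$ carries a symmetric generating measure of class~7 with $\mu\{|g|>r\}=O(r^{-2})$.
\end{pro}

\begin{proof}
Apply each of the maps $x\mapsto2^{\pm1}x$ with probability $1/4$. With probability $1/2$ make a translation step, as follows. Choose an integer $\xi$ with $\Pb(\xi\ge r)=36/r^2$ for integers $r\ge6$, choose a uniform integer $B\in[-2^\xi,2^\xi]$, and apply $x\mapsto x+B$. The binary expansion of $B$ shows that this map has word length at most $3\xi+1$. This gives the tail bound.

Let $2^{S_k}$ be the slope of $g_1\circ\dots\circ g_k$, and put $B_k=0$ for the dilation steps. Then $F_n(0)$ has the law of
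\[
Z_n=g_1\circ\dots\circ g_n(0)=\sum_{k=1}^n2^{S_{k-1}}B_k .
\]
Fix an integer $y\ge6$. Let $\zeta$ be the first translation step $k$ with $\xi_k\ge y+|S_{k-1}|$, and put $Q_k=y^2+k+S_k^2$. Note that $36/(y+|S_k|)^2\ge18/Q_k$. On the event $\zeta>k$, the conditional expectation of $Q_{k+1}^2\mathbf 1_{\{\zeta>k+1\}}$ given the first $k$ steps is therefore at most
\[
\tfrac12\big((Q_k+2)^2+4S_k^2\big)+\tfrac12(Q_k+1)^2\Big(1-\frac{18}{Q_k}\Big)\le Q_k^2+5Q_k+\tfrac52-9Q_k\le Q_k^2 .
\]
So $Q_k^2\mathbf 1_{\{\zeta>k\}}$ is a supermartingale, and $\Pb(\zeta>n)\le y^4/n^2$.

On the event $\zeta\le n$, condition on the kinds of all steps, on all $\xi_k$, and on all $B_k$ with $k\ne\zeta$. Then $B_\zeta$ is uniform on more than $2^{y+|S_{\zeta-1}|}$ integers. At most $(2a+1)2^{|S_{\zeta-1}|}$ of them put $Z_n$ into a given interval $[-a,a]$. Hence
\[
\Pb(|F_n(0)|\le a)\le\frac{y^4}{n^2}+(2a+1)2^{-y}.
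\]
With $y=6+\lceil2\log_2n\rceil$ this is summable in $n$, so $|F_n(0)|\to\infty$ almost surely. By Theorem~\ref{th:class}, a symmetric system belongs to class 3, 7 or 8. This one therefore belongs to class~7.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHPTZ} {\sc M.~Alhalimi, T.~Hutchcroft, M.~Pan, O.~Tamuz, T.~Zheng}, Infinite stationary measures of co-compact group actions, arXiv:2410.23600.

\bibitem{ABI} {\sc G.~Alsmeyer, D.~Buraczewski, A.~Iksanov}, Null recurrence and transience of random difference equations in the contractive case, \emph{J. Appl. Probab.} \textbf{54} (2017), 1089--1110.

\bibitem{AI} {\sc G.~Alsmeyer, A.~Iksanov}, Recurrence and transience of random difference equations in the critical case, arXiv:2105.04994.

\bibitem{ABP} {\sc R.~Aoun, S.~Brofferio, M.~Peign\'e}, Local contraction of stochastic affine recursions of $\bbR^d$, arXiv:2611.08806.

\bibitem{BBS} {\sc S.~Brofferio, D.~Buraczewski, T.~Szarek}, On uniqueness of invariant measures for random walks on $\mathrm{HOMEO}^+(\bbR)$, arXiv:2008.01185.

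\bibitem{DKNP} {\sc B.~Deroin, V.~Kleptsyn, A.~Navas, K.~Parwani}, Symmetric random walks on $\mathrm{Homeo}^+(\bbR)$, \emph{Ann. Probab.} \textbf{41} (2013), 2066--2089.

\bibitem{DNR} {\sc B.~Deroin, A.~Navas, C.~Rivas}, Groups, orders, and dynamics, arXiv:1408.5805.

\bibitem{G} {\sc A.~Gordenko}, Random dynamical systems on a real line, arXiv:2009.14686.

\bibitem{K} {\sc H.~G.~Kellerer}, Random dynamical systems on ordered topological spaces, \emph{Stoch. Dyn.} \textbf{6} (2006), 255--300.

\bibitem{KW} {\sc S.~Kotani, S.~Watanabe}, Krein's spectral theory of strings and generalized diffusion processes, in: \emph{Functional Analysis in Markov Processes}, Lecture Notes in Math. \textbf{923}, Springer (1982), 235--259.

\bibitem{Lin} {\sc M.~Lin}, Conservative Markov processes on a topological space, \emph{Israel J. Math.} \textbf{8} (1970), 165--186.

\bibitem{S} {\sc D.~Siegmund}, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, \emph{Ann. Probab.} \textbf{4} (1976), 914--924.

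\end{thebibliography}
\end{document}
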